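\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Complete interpolation by shifts of a Gaussian]{Complete interpolation by shifts of a Gaussian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Baranov, Belov, and Gr\"ochenig
that characterizes the complete interpolating sequences for the shift-invariant space of a real or
complex Gaussian. Both implications follow from Cauchy's inequality and one identity for a Lagrange product.
\end{abstract}

\maketitle

\section{Main result}

Fix $c\in\C$ with $a=\operatorname{Re}c>0$. The integer shifts of the Gaussian $e^{-cz^2}$ generate the space
of entire functions
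$$
V^2_c=\Big\{f(z)=\sum_{n\in\Z}u_ne^{-c(z-n)^2}:\ (u_n)\in\ell^2(\Z)\Big\}.
$$
As in \cite{bbg}, we use the norm $\|f\|=\|(u_n)\|_{\ell^2}$, which is equivalent to the norm of $L^2(\R)$.

A countable set $\Lambda\subset\R$ is \emph{sampling} if
$\sum_{\lambda\in\Lambda}|f(\lambda)|^2\asymp\|f\|^2$ on $V^2_c$, and \emph{interpolating} if each
element of $\ell^2(\Lambda)$ is the restriction of a function in $V^2_c$. A \emph{complete interpolating
sequence} is a set with both properties, that is, one for which $J:f\mapsto f|_\Lambda$
is an isomorphism of $V^2_c$ onto $\ell^2(\Lambda)$. We call $\Lambda$ \emph{separated} if the distances between its
points have a positive lower bound.

For real $c$, Beurling densities govern sampling and interpolation, except at the critical density
$1$; see \cite{grs}. Complete interpolating sequences have exactly this density. They were determined by
Baranov, Belov, and Gr\"ochenig, in terms of an averaged perturbation condition of the kind that Avdonin
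\cite{avd} introduced for exponential bases.

\begin{theorem}[{\cite[Theorem 1.3]{bbg}}]\label{main}
Let $\operatorname{Re}c>0$. A set $\Lambda\subset\R$ is a complete interpolating sequence for $V^2_c$
precisely when it is separated and can be enumerated as $\lambda_n=n+\delta_n$, $n\in\Z$, so that
\begin{enumerate}
\item[(a)] $\sup_n|\delta_n|<\infty$;
\item[(b)] for some integer $N\ge1$ and some $0<\delta<\frac12$,
$$
\frac1N\Big|\sum_{k=n+1}^{n+N}\delta_k\Big|\le\delta,\qquad n\in\Z .
$$
\end{enumerate}
\end{theorem}

The proof in \cite{bbg} splits $V^2_c$ into two small Fock spaces and a line. To each Fock space it applies the
characterization due to Baranov, Dumont, Hartmann, and Kellay \cite{bdhk} (see \cite{bms} for closely related
results), and it joins the pieces by compact perturbations and frame theory. Mironov \cite{mir}
has streamlined the Fock space theorem and extended it to the punctured plane, which gives a second route to
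Theorem~\ref{main} through the isomorphism described in \cite[Section 3.3]{bb}. In \cite{bdhk} and \cite{mir} the Fock space
theorem is proved by comparison with a geometric reference sequence, whose complete interpolating property
\cite{bl} has to be established first. For real $c$ and $N=1$, sufficiency is also a case of the recent
Kadets-type theorem for totally positive generators \cite{dglst}, which rests on Fredholm theory.

Our proof uses none of these results. It needs no Fock space, reference sequence, or Fredholm theory, only
Cauchy's inequality for Laurent coefficients and Young's inequality $\ell^1*\ell^2\subset\ell^2$.
For each node $\lambda_m$ we write down a product that vanishes at the other nodes, and show that its size near
$n$ is an explicit number $q(m,n)$. Conditions (a) and (b) make $q(m,n)$ decay exponentially in $|m-n|$, and this
gives the inverse of $J$. Conversely, the sampling inequality bounds the rows of $q$ in $\ell^2$. Since
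our estimates do not presuppose (a), this one bound gives both (a) and (b).

Several ingredients are borrowed. The variable $w=e^{2cz}$ and the proof of uniqueness by division by a
two-sided product are from \cite{bbg}. Romero, Ulanovskii, and Zlotnikov \cite{ruz} applied Cauchy's inequality
to such a product to construct Gaussian series with prescribed zeros. We estimate lacunary products in the
standard way (compare \cite[Lemma 2.6]{bl} and \cite[Lemma 1]{mir}), and quantities like $q(m,n)$ occur in
the comparison matrix of \cite{bdhk}. The final step, from bounded rows to decay, is a discrete form of an argument in stability theory
that goes back to Datko \cite{dat}.

\section{Laurent series and Lagrange products}

To a function $F$ holomorphic in $\C\setminus\{0\}$ we attach coefficients $u_n=u_n(F)$ and an entire
function $f$, denoted by the corresponding lower-case letter:
$$
F(w)=\sum_{n\in\Z}u_ne^{-cn^2}w^n,\qquad f(z)=e^{-cz^2}F(e^{2cz})=\sum_{n\in\Z}u_ne^{-c(z-n)^2}.
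$$
Every $f\in V^2_c$ arises from exactly one $F$. For $x\in\R$ put
$$
M_F(x)=e^{-ax^2}\max_{|w|=e^{2ax}}|F(w)| .
$$
Then $|f(x)|\le M_F(x)$. On the circle $|w|=e^{2ax}$ we have $e^{-ax^2}|e^{-cn^2}w^n|=e^{-a(x-n)^2}$, so Cauchy's
inequality and the triangle inequality give
\begin{equation}\label{cauchy}
|u_n|e^{-a(x-n)^2}\le M_F(x)\le\sum_{j\in\Z}|u_j|e^{-a(x-j)^2}.
\end{equation}
If $|x_n-n|\le D$ for all $n$, then $(x_n-j)^2\ge\frac12(n-j)^2-D^2$, and Young's inequality yields
\begin{equation}\label{young}
\sum_{n\in\Z}M_F(x_n)^2\le C(a,D)\,\|f\|^2,\qquad f\in V^2_c .
\end{equation}

Now let $\lambda_k=k+\delta_k$, $k\in\Z$, satisfy $|\lambda_j-\lambda_k|\ge\sigma$ for $j\ne k$, where
$0<\sigma\le1$. \emph{In this section we assume that the enumeration is increasing or satisfies} (a). With $L=0$ in
the first case and $L=2\sup|\delta_k|$ in the second,
\begin{equation}\label{gap}
\lambda_k-\lambda_j\ge\sigma(k-j)-L,\qquad j\le k .
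\end{equation}
The implied constants in this section depend only on $a$, $\sigma$, and $L$.

Put $w_k=e^{2c\lambda_k}$ and define the Lagrange products
$$
P_m(w)=e^{-am^2}w^m\prod_{k>m}\Big(1-\frac{w}{w_k}\Big)\prod_{k<m}\Big(1-\frac{w_k}{w}\Big),
\qquad p_m(z)=e^{-cz^2}P_m(e^{2cz}).
$$
By \eqref{gap}, the products converge locally uniformly in $\C\setminus\{0\}$. The moduli $|w_k|=e^{2a\lambda_k}$ are
distinct, so $P_m$ has simple zeros at $w_k$, $k\neq m$, and no other zeros in $\C\setminus\{0\}$. Its size is described by
the numbers $q(m,m)=1$ and
$$
q(m,n)=\prod_{k=m+1}^{n}e^{-a(1+2\delta_k)}\quad(n>m),\qquad
q(m,n)=\prod_{k=n}^{m-1}e^{-a(1-2\delta_k)}\quad(n<m).
$$
By definition,
\begin{equation}\label{mult}
q(m,n)=q(m,j)\,q(j,n)\qquad\text{if } m\le j\le n \text{ or } n\le j\le m.
\end{equation}

\begin{lemma}\label{key}
For every $m\in\Z$ the following statements hold.
\begin{enumerate}
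\item[(i)] $|p_m(\lambda_m)|\asymp e^{-a\delta_m^2}$, and $p_m(\lambda_k)=0$ for $k\ne m$.
\item[(ii)] $|u_n(P_m)|\lesssim q(m,n)$ for all $n\in\Z$.
\item[(iii)] Let $f\in V^2_c$ vanish at all $\lambda_k$, $k\ne m$, and let $\sum_{s\in\Z}h_sw^s$ be the Laurent
series of $F/P_m$ in $\C\setminus\{0\}$. Then
$$
\sum_{n\in\Z}\big|h_s\,e^{2asn}q(m,n)\big|^2\lesssim e^{4a|s|}\|f\|^2,\qquad s\in\Z .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|w|=e^{2ax}$ and $n\in\Z$. We apply $|1-\zeta|=|\zeta|\,|1-\zeta^{-1}|$ to the factors of $P_m$ with
$m<k\le n$ or $n\le k<m$. The moduli so extracted combine with
$e^{-ax^2}|e^{-am^2}w^m|=e^{-a(x-m)^2}$ to give
$$
e^{-a(x-m)^2}\prod_{k=m+1}^ne^{2a(x-\lambda_k)}\quad(n\ge m),\qquad
e^{-a(x-m)^2}\prod_{k=n}^{m-1}e^{-2a(x-\lambda_k)}\quad(n\le m).
$$
Since $\pm2(x-\lambda_k)=(x-k\pm1)^2-(x-k)^2-(1\pm2\delta_k)$, both expressions telescope to
$q(m,n)e^{-a(x-n)^2}$. Thus
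\begin{equation}\label{id}
e^{-ax^2}|P_m(w)|=q(m,n)\,e^{-a(x-n)^2}\,\Pi,\qquad \Pi=\prod_{k\ne m}|1-\zeta_k|,
\end{equation}
where $\zeta_k=w/w_k$ for $k>n$, $\zeta_k=w_k/w$ for $k<n$, and $\zeta_n=(w/w_n)^{\pm1}$.

If $x=\lambda_n$, then $|\zeta_k|\le e^{2aL-2a\sigma|k-n|}$ by \eqref{gap}. Hence
\begin{equation}\label{up}
\Pi\le\exp\sum_{k\ne m}|\zeta_k|\lesssim1\qquad\text{if } x=\lambda_n .
\end{equation}
For any $x$ we have $|\zeta_k|=e^{\pm2a|x-\lambda_k|}$, and for either sign
$|1-\zeta_k|\ge1-e^{-2a|x-\lambda_k|}$. Using the separation of the nodes on each side of $x$, we get
\begin{equation}\label{low}
\Pi\ge\prod_{j\ge0}\big(1-e^{-a\sigma(2j+1)}\big)^2\gtrsim1\qquad
\text{if } |x-\lambda_k|\ge\sigma/2\text{ for all }k\ne m .
\end{equation}

For (i), take $n=m$ and $w=w_m$ in \eqref{id}; both \eqref{up} and \eqref{low} apply.

For (ii), take $x=\lambda_n$. By \eqref{cauchy}, \eqref{id}, and \eqref{up},
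$$
|u_n(P_m)|\,e^{-a\delta_n^2}\le M_{P_m}(\lambda_n)\lesssim q(m,n)\,e^{-a\delta_n^2}.
$$

For (iii), choose $x_n\in[n,n+1]$ with $|x_n-\lambda_k|\ge\sigma/2$ for all $k$. This is possible because
disjoint open intervals of length $\sigma\le1$ cannot cover $[n,n+1]$. By \eqref{id} and \eqref{low},
$e^{-ax_n^2}|P_m(w)|\gtrsim q(m,n)$ on the whole circle $|w|=e^{2ax_n}$. Cauchy's inequality for $F/P_m$ on this circle gives
$$
|h_s|\,e^{2asx_n}\,q(m,n)\lesssim M_F(x_n).
$$
Now use $sx_n\ge sn-|s|$, square, sum over $n$, and apply \eqref{young}.
\end{proof}

\section{Proof of Theorem \ref{main}: Sufficiency}

Let $\Lambda$ be separated, with an enumeration (increasing or not) that satisfies (a) and (b). From now on constants may
depend on $\Lambda$ and $c$. The operator $J$ is bounded, by \eqref{young} with $x_n=\lambda_n$.
Cutting a finite interval $I\subset\Z$ into blocks of length $N$ and a remainder, we obtain
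$|\sum_{k\in I}\delta_k|\le\delta\operatorname{card}I+N\sup|\delta_k|$. Therefore
\begin{equation}\label{decay}
e^{-a(1+2\delta)|m-n|}\lesssim q(m,n)\lesssim e^{-a(1-2\delta)|m-n|}.
\end{equation}

\medskip
\emph{Claim 1. $J$ has a bounded right inverse.}
For a finitely supported sequence $y=(y_m)$ put
$$
Ry=\sum_m y_m\frac{p_m}{p_m(\lambda_m)} .
$$
By Lemma~\ref{key}(i) and (a), we have $(Ry)(\lambda_m)=y_m$ and $|p_m(\lambda_m)|\asymp1$. By Lemma~\ref{key}(ii) and
\eqref{decay}, the modulus of the $n$th coefficient of $Ry$ is at most a constant times
$\sum_m|y_m|e^{-a(1-2\delta)|m-n|}$. As $\delta<\frac12$, Young's inequality shows that $Ry\in V^2_c$ and
$\|Ry\|\lesssim\|y\|_{\ell^2}$. So $R$ extends to a bounded operator from $\ell^2$ to $V^2_c$, and $JR$ is the identity.

\medskip
\emph{Claim 2. $J$ is injective.}
Let $Jf=0$ and write $F/P_0=\sum_s h_sw^s$. If $s\neq0$, then $2|s|>1+2\delta$, and by \eqref{decay} the sequence
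$(e^{2asn}q(0,n))_{n\in\Z}$ is unbounded. Lemma~\ref{key}(iii) forces $h_s=0$. Thus $f=h_0p_0$. Since
$f(\lambda_0)=0\ne p_0(\lambda_0)$, we get $f=0$.

\medskip
By the two claims, $J$ is an isomorphism with inverse $R$. \qed

\section{Proof of Theorem \ref{main}: Necessity}

Let $J$ be an isomorphism. For $\lambda\in\Lambda$ let $f_\lambda\in V^2_c$ be the function that equals $1$ at
$\lambda$ and $0$ on the rest of $\Lambda$. Then $\|f_\lambda\|\lesssim1$.

\medskip
\textbf{Step 1. Separation.}
Termwise differentiation shows that $\sup_\R|f'|\lesssim\sup_n|u_n|\le\|f\|$ for $f\in V^2_c$. So
$1=|f_\lambda(\lambda)-f_\lambda(\mu)|\lesssim|\lambda-\mu|$ for distinct $\lambda,\mu\in\Lambda$. If the separated set
$\Lambda$ were bounded above or below, the samples of the unit vectors $e^{-c(z-n)^2}$ would tend to $0$ in
$\ell^2(\Lambda)$ as $n\to+\infty$ or $n\to-\infty$, respectively, which is impossible. Hence $\Lambda$ has an increasing enumeration
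$\lambda_k=k+\delta_k$, $k\in\Z$, and Lemma~\ref{key} applies to every such enumeration.

\medskip
\textbf{Step 2. Choice of the enumeration.}
Apply Lemma~\ref{key}(iii) with $m=0$ and $f=f_{\lambda_0}$. Some $h_s$ is nonzero, and for this $s$ the
sequence $(e^{2asn}q(0,n))_{n\in\Z}$ is in $\ell^2$. Shift the indices by setting $\lambda'_{k+s}=\lambda_k$. Then
$\delta'_{k+s}=\delta_k-s$, and so
$$
q'(s,s+n)=e^{2asn}q(0,n),\qquad n\in\Z .
$$
We keep the new enumeration and drop the primes. Now the row $q(s,\cdot)$ is in $\ell^2$. So is every row
$q(m,\cdot)$, because by \eqref{mult} the ratio $q(m,n)/q(s,n)$ is constant for $n\ge\max(m,s)$ and constant for
$n\le\min(m,s)$. By Lemma~\ref{key}(ii), all $p_m$ belong to $V^2_c$.

\medskip
\textbf{Step 3. Conditions (a) and (b).}
We use in turn Lemma~\ref{key}(iii) for $f=p_m$ (where $F/P_m=1$), the sampling inequality, and Lemma~\ref{key}(i):
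$$
\sum_{n\in\Z}q(m,n)^2\lesssim\|p_m\|^2\lesssim\sum_{k\in\Z}|p_m(\lambda_k)|^2=|p_m(\lambda_m)|^2\lesssim1 .
$$
Thus $K=\sup_m\sum_nq(m,n)^2$ satisfies $1\le K<\infty$. In particular,
$e^{-2a(1\pm2\delta_k)}=q(k\mp1,k)^2\le K$ for all $k$ and both signs, which proves (a).

Choose an integer $N\ge e^{2a}K^2$; then $N\ge2$. If $|m-n|=N$, we sum the square of \eqref{mult} over the $N+1$ integers
$j$ from $m$ to $n$:
$$
(N+1)\,q(m,n)^2=\sum_jq(m,j)^2\,q(j,n)^2\le K\sum_jq(m,j)^2\le K^2 .
$$
Hence $q(m,n)\le e^{-a}$ whenever $|m-n|=N$. For $q(n,n+N)$ and $q(n+N+1,n+1)$ this reads
$$
N\pm2\sum_{k=n+1}^{n+N}\delta_k\ge1,\qquad n\in\Z,
$$
which is (b) with $\delta=\frac12-\frac1{2N}$. \qed

\section{Remarks}

1. \emph{The inverse matrix.} Under the conditions of Theorem~\ref{main}, the inverse of the matrix
$(e^{-c(\lambda_m-n)^2})_{m,n}$ has the entry $u_n(P_m)/p_m(\lambda_m)$ in position $(n,m)$. For real $c$ the modulus of this entry is
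comparable to $q(m,n)$. Indeed, all $w_k$ are then positive, so in the expansion of $P_m$ all terms of degree $n$ have
the sign $(-1)^{n-m}$. The term extracted in the proof of \eqref{id} alone gives $|u_n(P_m)|\ge q(m,n)$, and
Lemma~\ref{key}(ii) is the reverse bound.

\medskip
2. \emph{Other exponents.} Orthogonality played no role. If squares are replaced by $p$th powers, the same proof
gives Theorem~\ref{main} for coefficients and samples in $\ell^p$, $1\le p<\infty$. In \cite{bbg} this extension,
including $p=\infty$, is deduced from the general sampling theory of \cite{grs}.

\end{document}
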